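\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\QF}{Q_{\mathfrak F}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title[Flow invariance of the Karoubi envelope]{A short proof of the flow invariance of the Karoubi envelope of a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Costa and Steinberg that the Karoubi envelope of a shift, together with its actions on the Krieger and Fischer covers, is invariant under flow equivalence. Conjugacy and symbol expansion are both reduced to a single move, which replaces letters by words of length at most two. Under this move the syntactic semigroup and the states of the Krieger cover embed in those of the new shift, and the theorem follows from three elementary inclusions.
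\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flow equivalence identifies two discrete dynamical systems when some homeomorphism between their mapping tori takes oriented orbits to oriented orbits. For shifts, a theorem of Parry and Sullivan~\cite{PS} (see also~\cite{BCE}) makes the notion combinatorial: it is generated by conjugacies and symbol expansions. Franks~\cite{Franks} classified the irreducible shifts of finite type up to this relation. Much less is known about other shifts.

Costa and Steinberg~\cite{CS} found an invariant that is defined for every shift $\X$, namely the Karoubi envelope $\KK(\X)$ of its syntactic semigroup $S(\X)$. Their main theorem says that the equivalence class of this category is invariant under flow equivalence. So is its action on the Krieger cover and, when $\X$ is synchronizing, on the Fischer cover. The theorem subsumes earlier conjugacy invariants~\cite{BFP,Costa} and classifies most Markov-Dyck shifts. A survey is given in~\cite{Survey}.

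The proof in~\cite{CS} has three separate parts. For conjugacy, it quotes Nasu's theorem~\cite{Nasu} that the Krieger covers of conjugate shifts are joined by a chain of bipartite labeled graphs, and then compares transition semigroups. (Nasu states this for sofic shifts, and it is needed for all shifts. The first arXiv version of~\cite{CS} had a direct argument instead, which its authors describe as technical.) Symbol expansion requires a second argument, through local isomorphisms of semigroups. The Fischer cover is then recovered from a poset whose invariance is proved in a companion paper~\cite{CS2}. We know of no other proof.

In this paper we prove the whole theorem from the definitions, using one move. An \emph{encoding} replaces each letter by a word of length one or two, in such a way that the boundaries between these words can be recognized from either side. Symbol expansions are encodings. Two encodings suffice to delay one track of a shift relative to another, and such delays generate conjugacy. On the other hand, an encoding turns the syntactic semigroup $S$ of a shift into a subsemigroup of the new syntactic semigroup $T$. It also turns the set $P$ of Krieger states into a subset of the new set $Q$, and one has
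\[
STS\subseteq S,\qquad QS\subseteq P,\qquad T^7\subseteq TSST.
\]
All three invariance statements follow from these inclusions in a few lines. No theorem about covers, Green's relations or Morita equivalence is used.

The ingredients have antecedents. The delay of a track is one of Nasu's bipartite codes. For conjugacies, Proposition~\ref{p:generate} is a form of the decomposition theorem of Williams~\cite{Williams} and Nasu~\cite{Nasu}, and its proof is in the spirit of the argument with partitions in~\cite{PW}. The inclusions above are a weak form of Lawson's notion of enlargement~\cite{Lawson}. The passage from them to an equivalence of categories, by rotating a factorization of an idempotent, is also the one used in~\cite[Lemma~12.1 and Proposition~12.6]{CS}. The simplification comes from working with a single move, for which the semigroups and both covers can be compared directly.

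Sections~\ref{s:karoubi} and~\ref{s:dynamics} contain the definitions, and Section~\ref{s:statement} the statements. The entire proof of the invariance theorem is in Section~\ref{s:proof}. Section~\ref{s:universal} is independent of it and shortens the proof of the remaining main result of~\cite{CS}, that the invariant is universal among syntactic flow invariants of sofic shifts. Numbered references to~\cite{CS} are to its latest arXiv version.

\section{Karoubi envelopes and their actions}\label{s:karoubi}

\subsection{The Karoubi envelope}
Let $S$ be a semigroup with zero. We write $E(S)$ for its set of idempotents and $S^1$ for $S$ with an identity adjoined. The \emph{Karoubi envelope} $\KK(S)$ is the category with object set $E(S)$ whose morphisms from $f$ to $e$ are the triples $(e,s,f)$ with $s\in eSf$. They compose by the rule $(e,s,f)(f,t,g)=(e,st,g)$.

Recall that a functor is an equivalence when it is bijective on hom-sets and every object of its target is isomorphic to one in its image. An equivalence of Karoubi envelopes preserves and reflects the zero morphisms $(e,0,f)$.

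\subsection{Actions}
Suppose that $S$ acts on the right of a set $Q$ with a base point, which is fixed by $S$ and is the only element of $Q\cdot 0$. This gives a contravariant functor $\mathbb A_Q$ from $\KK(S)$ to pointed sets. It sends $e$ to $Qe$, and $(e,s,f)$ to the map $q\mapsto qs$ from $Qe$ to $Qf$. Two such actions $\mathbb A$ and $\mathbb A'$ are \emph{equivalent} if $\mathbb A$ is naturally isomorphic to $\mathbb A'\circ F$ for some equivalence $F$ of the underlying categories~\cite[Definition~5.1]{CS2}.

\section{Shifts and their covers}\label{s:dynamics}

\subsection{Shifts and flow equivalence}
Alphabets are finite. A \emph{shift} is a non-empty closed set $\X\subseteq A^{\ZZ}$ with $\sigma(\X)=\X$, where $\sigma(x)_i=x_{i+1}$. Its \emph{blocks} are the non-empty words that occur in its points, and they form the language $L(\X)$. A \emph{conjugacy} is a homeomorphism between shifts that commutes with $\sigma$.

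A \emph{symbol expansion} of $\X$ is obtained by choosing a letter $a$, replacing it everywhere by $a\diamond$ for a new letter $\diamond$, and taking all translates of the resulting sequences. As in~\cite{CS}, \emph{flow equivalence} means the equivalence relation generated by conjugacy and symbol expansion.

\subsection{The syntactic semigroup}
A \emph{left ray} is a left-infinite word, and a \emph{right ray} is a right-infinite word. The \emph{context} of $u\in A^+$ is the set of pairs of rays
\[
[u]=[u]_{\X}=\{(x,y)\mid xuy\in\X\}.
\]
For $v,w\in A^*$ we have
\begin{equation}\label{eq:context}
[vuw]=\{(x,y)\mid (xv,wy)\in[u]\}.
\end{equation}
Hence the contexts, together with $0=\emptyset$, form a semigroup $S(\X)$ under the product $[u][v]=[uv]$. Note that $[u]\neq0$ exactly when $u$ is a block.

Blocks extend to points and $\X$ is closed. So two words have the same context if and only if they can be completed to blocks by the same pairs of finite words. Thus $S(\X)$ is the usual syntactic semigroup with zero of $L(\X)$. The shift is \emph{sofic} if $S(\X)$ is finite. We put $\KK(\X)=\KK(S(\X))$.

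\subsection{The Krieger and Fischer covers}
For a left ray $x$, let $C(x)=C_{\X}(x)$ be the set of right rays $y$ with $xy\in\X$. Let $Q(\X)$ consist of the sets $C(x)$ and the base point $\emptyset$. Since
\[
C(xu)=\{y\mid uy\in C(x)\}=\{y\mid (x,y)\in[u]\},
\]
the rule $C(x)\cdot[u]=C(xu)$ defines an action of $S(\X)$ on $Q(\X)$. This is the \emph{Krieger cover} of $\X$, with a sink adjoined. The corresponding action of $\KK(\X)$ is denoted $\mathbb A_{\X}$.

A block $u$ is \emph{synchronizing} if $vuw$ is a block whenever $vu$ and $uw$ are. In terms of rays, this says that $[u]$ is a Cartesian product $U\times V$. In that case $Q(\X)[u]=\{\emptyset,V\}$, where $V$ is the follower set of $u$. Let $I(\X)$ be the set of elements of $S(\X)$ that are Cartesian products, $0$ included. It is an ideal by~\eqref{eq:context}, so the set
\[
\QF(\X)=Q(\X)I(\X)
\]
is invariant under $S(\X)$. It consists of $\emptyset$ and the follower sets of synchronizing blocks. An irreducible shift with a synchronizing block is called \emph{synchronizing}, and then $\QF(\X)$ is its \emph{Fischer cover}, again with a sink adjoined (cf.~\cite{FF} and~\cite[Proposition~3.8]{CS}).

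\begin{Rmk}
The Fischer cover is a terminal strongly connected component of the Krieger cover, and in~\cite{CS} it is introduced as the only one. We use the description by follower sets because a non-sofic synchronizing shift can have other such components. For instance, in the closure of the set of concatenations of the words $ab^nc^n$ with $n\geq1$, the state $C(\cdots bbbc)=\{ccc\cdots\}$ forms one by itself.
\end{Rmk}

\section{Statement of the results}\label{s:statement}

\begin{Thm}[Costa and Steinberg]\label{t:main}
Let $\X$ and $\Y$ be flow equivalent shifts. Then there are an equivalence $F\colon\KK(\X)\to\KK(\Y)$ and a natural isomorphism $\eta\colon\mathbb A_{\X}\Rightarrow\mathbb A_{\Y}\circ F$ such that
\begin{equation}\label{eq:fischer}
\eta_e\bigl(\QF(\X)e\bigr)=\QF(\Y)F(e)\qquad\text{for all }e\in E(S(\X)).
\end{equation}
\end{Thm}

The existence of $F$ is Theorem~4.2 of~\cite{CS}, and that of $\eta$ is Theorem~4.3. For synchronizing shifts, \eqref{eq:fischer} says that $\eta$ restricts to an equivalence of the actions on the Fischer covers, which is Theorem~4.5. The next statement is Theorem~4.6 of~\cite{CS}.

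\begin{Thm}[Costa and Steinberg]\label{t:universal}
Let $\vartheta$ be an equivalence relation on sofic shifts that relates any two flow equivalent shifts, and any two shifts with isomorphic syntactic semigroups. Then $\vartheta$ relates any two sofic shifts with equivalent Karoubi envelopes.
\end{Thm}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Reduction to encodings}

\begin{Def}
An \emph{encoding} of an alphabet $A$ is an injective map
\[
\varphi\colon A\to B_0\cup B_1B_2,
\]
where $B_0,B_1,B_2$ are pairwise disjoint, possibly empty, alphabets. Its values are called \emph{code words}. We extend $\varphi$ to words, rays and points by concatenation. For a shift $\X\subseteq A^{\ZZ}$, the translates of the sequences in $\varphi(\X)$ form a shift $\X^\varphi=\varphi(\X)\cup\sigma\varphi(\X)$. Let $\approx$ be the least equivalence relation on shifts such that $\X\approx\X^\varphi$ for all $\X$ and $\varphi$.
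\end{Def}

An injective relabeling of the letters is an encoding with $B_1=B_2=\emptyset$. The expansion of a symbol $a$ is an encoding with $B_0=A\setminus\{a\}$, $B_1=\{a\}$ and $B_2=\{\diamond\}$.

\begin{Prop}\label{p:generate}
If $\X$ and $\Y$ are flow equivalent, then $\X\approx\Y$.
\end{Prop}

\begin{proof}
Only conjugacies remain to be considered. A \emph{track} on $\X$ is a continuous map $\alpha$ from $\X$ to an alphabet. It determines the shift
\[
\X_\alpha=\{(\alpha(\sigma^ix))_{i\in\ZZ}\mid x\in\X\}.
\]
A list of tracks is itself a track, and reordering the list is a relabeling. Tracks obey two rules.
\begin{enumerate}
\item If $\beta$ is a function of $\alpha$, then $\X_\alpha\approx\X_{(\alpha,\beta)}$.
\item For all $\alpha$ and $\beta$, we have $\X_{(\alpha,\beta)}\approx\X_{(\alpha\sigma,\beta)}$.
\end{enumerate}
The first is a relabeling. For the second, make the alphabets of $\alpha$ and $\beta$ disjoint. Encode $\X_{(\alpha,\beta)}$ by $(a,b)\mapsto ab$, and $\X_{(\alpha\sigma,\beta)}$ by $(a,b)\mapsto ba$. In both cases the result consists of the translates of the sequences
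\[
\cdots\alpha(x)\,\beta(x)\,\alpha(\sigma x)\,\beta(\sigma x)\,\alpha(\sigma^2x)\cdots\qquad(x\in\X).
\]
By the second rule, any one member of a list of two or more tracks may be composed with any power of $\sigma$.

Now let $\Phi\colon\X\to\Y$ be a conjugacy. Put $\alpha(x)=x_0$ and $\beta(x)=\Phi(x)_0$, so that $\X_\alpha=\X$ and $\X_\beta=\Y$. By uniform continuity, $\beta$ is a function of $(\alpha\sigma^{-r},\ldots,\alpha\sigma^r)$ for some $r\geq1$. Applying the two rules alternately, we get
\begin{align*}
\X_\alpha&\approx\X_{(\alpha,\ldots,\alpha)}\approx\X_{(\alpha\sigma^{-r},\ldots,\alpha\sigma^r)}\\
&\approx\X_{(\alpha\sigma^{-r},\ldots,\alpha\sigma^r,\beta)}\approx\X_{(\alpha,\ldots,\alpha,\beta)}\approx\X_{(\alpha,\beta)}.
\end{align*}
As $\Phi^{-1}$ is also continuous, the same argument gives $\X_\beta\approx\X_{(\alpha,\beta)}$.
\end{proof}

\subsection{Invariance under an encoding}

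Fix an encoding $\varphi$, and let $\Y=\X^\varphi$. In a concatenation of code words, call the gap between two adjacent letters a \emph{cut} if it separates two code words. A gap is a cut if and only if the letter on its left is not in $B_1$, and also if and only if the letter on its right is not in $B_2$. Therefore $\varphi$ is injective on words and on rays. Moreover, wherever an encoded word or ray occurs in a point of $\Y$, it is delimited by cuts. For every $u\in A^+$ and every left ray $x$, it follows that
\[
[\varphi(u)]_{\Y}=(\varphi\times\varphi)\bigl([u]_{\X}\bigr),\qquad
C_{\Y}(\varphi(x))=\varphi\bigl(C_{\X}(x)\bigr).
\]

So $s\mapsto(\varphi\times\varphi)(s)$ is an injective homomorphism $S(\X)\to S(\Y)$ preserving $0$, and $q\mapsto\varphi(q)$ is an injection $Q(\X)\to Q(\Y)$ compatible with the actions. Also, $s$ is a Cartesian product if and only if its image is. We regard both injections as inclusions and write
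\[
S=S(\X)\subseteq T=S(\Y),\qquad P=Q(\X)\subseteq Q=Q(\Y).
\]
With these identifications, $I(\X)=S\cap I(\Y)$.

\begin{Lemma}\label{l:inclusions}
We have $STS\subseteq S$, $QS\subseteq P$ and $T^7\subseteq TSST$.
\end{Lemma}

\begin{proof}
Each right-hand side contains $\emptyset$, so we need only consider non-empty elements. A block $\varphi(u)w\varphi(v)$ of $\Y$ begins and ends at cuts, so it is an encoded word. This gives the first inclusion. If $C_{\Y}(x\varphi(u))\neq\emptyset$, then $x\varphi(u)$ is the part of a point of $\Y$ to the left of a cut, so it is an encoded ray. This gives the second.

Of two consecutive gaps, at least one is a cut. Hence a block of $\Y$ of length at least $7$ has at least three interior cuts. It can therefore be written $w\varphi(u)\varphi(v)w'$ with $w,u,v,w'$ non-empty, which gives the third inclusion.
\end{proof}

\begin{Prop}\label{p:invariance}
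The inclusion $\KK(S)\to\KK(T)$ is an equivalence. For every $e\in E(S)$, we have $Pe=Qe$ and $\QF(\X)e=\QF(\Y)e$.
\end{Prop}

\begin{proof}
For $e,f\in E(S)$, Lemma~\ref{l:inclusions} gives
\[
eTf=e(eTf)f\subseteq eSf,\qquad Qe=(Qe)e\subseteq Pe.
\]
So the inclusion is bijective on hom-sets, and $Pe=Qe$.

Next let $e\in E(T)$. Write $e=e^7=astb$ with $a,b\in T$ and $s,t\in S$, and put $g=eas$ and $h=tbe$. Then $gh=e$, $eg=g$ and $he=h$. Hence $f=hg$ is idempotent, and $(e,g,f)$ and $(f,h,e)$ are mutually inverse morphisms. Since $f=t(bea)s\in STS\subseteq S$, the object $e$ is isomorphic to an object of $\KK(S)$.

Finally, let $e\in E(S)$. Clearly $\QF(\X)e\subseteq\QF(\Y)e$. Every left ray ends with a word of length $7$, so $Q=QT^7\subseteq QTSST$. An element of $\QF(\Y)e=QI(\Y)e$ therefore has the form
\[
q\,astb\,m\,e=(qas)(tbme)e,
\]
with $q\in Q$, $a,b\in T$, $s,t\in S$ and $m\in I(\Y)$. Here $qas\in QS\subseteq P$ and $tbme\in STS\cap I(\Y)\subseteq I(\X)$. So the element belongs to $\QF(\X)e$.
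\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:main}]
The existence of a pair $(F,\eta)$ as in the theorem is an equivalence relation on shifts. Reflexivity and transitivity are clear. For symmetry, take a quasi-inverse $G$ of $F$ and compose the isomorphisms
\[
\mathbb A_{\Y}\cong\mathbb A_{\Y}\circ FG\cong\mathbb A_{\X}\circ G.
\]
The first is given by the action of isomorphisms of $\KK(\Y)$, and the second by $\eta^{-1}$, so both respect the sets $\QF$.

By Proposition~\ref{p:invariance}, this relation holds between $\X$ and $\X^\varphi$, with $F$ the inclusion and each $\eta_e$ the identity. By Proposition~\ref{p:generate}, it holds between any two flow equivalent shifts.
\end{proof}

\section{Proof of Theorem~\ref{t:universal}}\label{s:universal}

We follow the plan of~\cite[Section~13]{CS}, with its minimal idempotent words and its bipartite conjugacy. Working inside the Karoubi envelope removes the appeal made there to Lawson's theorem on joint enlargements.

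Let $\X$ be sofic. To a finite family $(e_i)_{i\in\Lambda}$ of non-zero idempotents of $S(\X)$ we attach a finite semigroup $T_\Lambda$. It consists of $0$ and the triples $(i,s,j)$ with $0\neq s\in e_iS(\X)e_j$. We put $(i,s,j)(j,t,k)=(i,st,k)$ if $st\neq0$, and all other products are $0$. The family is \emph{spanning} if it is non-empty and every non-zero morphism of $\KK(\X)$ factors through some $e_i$.

Let $\pi\colon B^+\to T_\Lambda$ be a homomorphism whose image contains all non-zero elements. The sequences with no block in $\pi^{-1}(0)$ form a shift $\Z$, which we say is \emph{induced by} $T_\Lambda$. Since $(i,s,j)=(i,e_i,i)(i,s,j)(j,e_j,j)$, each word outside $\pi^{-1}(0)$ extends on both sides to a longer such word. Thus $L(\Z)=B^+\setminus\pi^{-1}(0)$. It follows that $S(\Z)$ is the quotient of $T_\Lambda$ that identifies $t$ and $t'$ when $atb=0\Leftrightarrow at'b=0$ for all $a,b\in T_\Lambda^1$. In particular, the shifts induced by $T_\Lambda$ are sofic and have isomorphic syntactic semigroups.

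\begin{Lemma}\label{l:links}
For some spanning family, $\X$ is flow equivalent to a shift induced by $T_\Lambda$.
\end{Lemma}

\begin{proof}
There is an $N$ such that every block of length $N$ has a factor with idempotent context. To see this, color each pair of gaps by the context of the factor between them, and use Ramsey's theorem to find a monochromatic triangle. Let $\Lambda$ be the set of blocks that have idempotent context and no proper factor with idempotent context, and put $e_p=[p]$ for $p\in\Lambda$. The words of $\Lambda$ have length at most $N$, and every block of length $N$ contains one.

A non-zero idempotent $e=[w]=[w^N]$ can thus be written $ae_pb$, with $p\in\Lambda$ and $a,b\in S(\X)^1$. Its identity morphism is then $(e,eae_p,e_p)(e_p,e_pbe,e)$. So the family is spanning.

A \emph{link from $p$ to $q$} is a block with exactly two occurrences of words of $\Lambda$, namely a prefix $p$ and a suffix $q$. Occurrences of words of $\Lambda$ in a point of $\X$ are never nested. Hence two consecutive occurrences span a link, and conversely the prefix and suffix of a link are consecutive wherever it occurs. Links have length at most $2N$. Let $\Z$ be the set of sequences obtained by listing the successive links of a point of $\X$.

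For a link $\ell$ from $p$ to $q$, put $\pi(\ell)=(p,[\ell],q)$. Suppose that each of the links $\ell_1,\ldots,\ell_n$ ends with the word of $\Lambda$ that begins the next. Gluing them along these words produces a word $w$, and $[w]=[\ell_1]\cdots[\ell_n]$ because the shared words have idempotent contexts. So a sequence of links has no block in $\pi^{-1}(0)$ exactly when it glues to a point of $\X$, that is, when it lies in $\Z$. Each non-zero element $(p,[w],q)$ of $T_\Lambda$ is the image of the list of links of the block $pwq$. Thus $\Z$ is induced by $T_\Lambda$.

Finally, label each position of a point of $\X$ by the pair $(\ell,d)$, where $\ell$ is the last link that begins at or before that position, and $d$ is the distance from its beginning. This is an injective sliding block code, so it is a conjugacy onto its image. The image is obtained from $\Z$ by replacing each link $\ell$ from $p$ to $q$ by $(\ell,0)(\ell,1)\cdots(\ell,|\ell|-|q|-1)$. That is a relabeling followed by symbol expansions.
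\end{proof}

\begin{Lemma}\label{l:two-families}
If $(e_i)_{i\in\Lambda}$ and $(e_j)_{j\in\Gamma}$ are spanning families for the same sofic shift, then $T_\Lambda$ and $T_\Gamma$ induce a pair of conjugate shifts.
\end{Lemma}

\begin{proof}
Take $\Lambda$ and $\Gamma$ disjoint, and work in $T_{\Lambda\cup\Gamma}$. Let $U$ be the set of triples $(i,s,j)$ with $i\in\Lambda$ and $j\in\Gamma$, and let $V$ be the set of those with $i\in\Gamma$ and $j\in\Lambda$. Multiplication gives maps $U\times V\to T_\Lambda$ and $V\times U\to T_\Gamma$. Their images contain all non-zero elements, because both families are spanning.

Let $\Z$ and $\Z'$ be the shifts induced by these maps. Each of the conditions $(u_n,v_n)_{n\in\ZZ}\in\Z$ and $(v_n,u_{n+1})_{n\in\ZZ}\in\Z'$ says that no product of consecutive terms of $\cdots u_0v_0u_1v_1\cdots$ is zero. Hence $\Z$ and $\Z'$ are conjugate.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{t:universal}]
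Let $\X$ and $\Y$ be sofic, with families indexed by $\Lambda$ and $\Gamma$ as in Lemma~\ref{l:links}. Then $\vartheta$ relates $\X$ to every shift induced by $T_\Lambda$, and $\Y$ to every shift induced by $T_\Gamma$. An equivalence $\KK(\X)\to\KK(\Y)$ carries the first family to a spanning family for $\Y$ whose semigroup is isomorphic to $T_\Lambda$. By Lemma~\ref{l:two-families}, some shift induced by $T_\Lambda$ is conjugate to one induced by $T_\Gamma$. Therefore $\X\mathrel{\vartheta}\Y$.
\end{proof}

\end{document}
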